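\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\def\eps{\varepsilon}
\def\mx{\widehat m}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}

\begin{document}

\title{An asymptotic formula for the maximal order in the ``factorisatio numerorum'' problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Denote by $m(n)$ the number of ways to write $n$ as an ordered product of integers exceeding $1$, and put $\mx(x)=\max_{n\le x}m(n)$. We obtain an asymptotic formula
$$
\mx(x)\sim c\,x^{\rho}\sqrt{\log x}\,\exp(-E(x)),
$$
where $\rho>1$ satisfies $\zeta(\rho)=2$, the constant $c$ is explicit, and $E(x)$ is given explicitly by three sums over primes. A second form of the formula has relative error $O((\log\log x)^{38}/\log x)$, and we show that no continuous function approximates $\mx(x)$ with relative error $o(1/\log x)$. We deduce a complete asymptotic expansion of $\log\mx(x)$, an equivalent of the Riemann Hypothesis, and properties of the integers at which $m(n)$ sets a record.
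\end{abstract}

\section{Introduction}

For an integer $n>1$, we denote by $m(n)$ the number of ways to write $n$ as a product of integers exceeding $1$, the order of the factors being taken into account. Thus $m(18)=8$, the products being $18$, $2\cdot9$, $9\cdot2$, $3\cdot6$, $6\cdot3$, $2\cdot3\cdot3$, $3\cdot2\cdot3$ and $3\cdot3\cdot2$. It is convenient to set $m(1)=1/2$. The mean behavior has been known since Kalm\'ar \cite{kalm}: the sum of $m(n)$ over $n\le x$ is asymptotic to $x^\rho/(\rho|\zeta'(\rho)|)$, where $\rho=1.72864\dots$ is the root of $\zeta(s)=2$ in $(1,\infty)$. Our subject is the maximum
$$
\mx(x)=\max_{n\le x}m(n).
$$

Hille \cite{hill} showed that $\log\mx(x)\sim\rho\log x$. Klazar and Luca \cite{KL} proved that, for every $\eps>0$ and large $x$,
$$
\frac{(\log x)^{1/\rho}}{(\log\log x)^{1+\eps}}\ll\log\frac{x^\rho}{\mx(x)}\ll\left(\frac{\log x}{\log\log x}\right)^{1/\rho}.
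$$
Del\'eglise, Hernane and Nicolas \cite{DHN} then found the right power of $\log\log x$. They gave positive constants $c_1,c_2$ such that
$$
\log m(n)\le\rho\log n-c_1\frac{(\log n)^{1/\rho}}{\log\log n}
$$
for all large $n$, while the opposite inequality, with $c_2$ for $c_1$, holds infinitely often. These are the best published bounds known to us. They determine $\mx(x)$ up to a factor $\exp(O((\log x)^{1/\rho}/\log\log x))$.

\medskip

In this article we determine $\mx(x)$ up to a factor $1+o(1)$. Let $\{\xi\}$ be the fractional part of $\xi$, and let
$$
A=-\frac{\zeta'(\rho)}{\zeta(\rho)}=0.90907\dots,\qquad B=(\log\zeta)''(\rho),\qquad \cP(s)=\sum_p p^{-s},
$$
$$
g(\lambda)=\int_0^\lambda\frac{\{\xi\}}{\xi}\,d\xi=\lambda-\lfloor\lambda\rfloor\log\lambda+\log(\lfloor\lambda\rfloor!).
$$
With $T=(\log x)/A$, we form the sums over primes
\begin{equation}\label{GRS}
G=\sum_p g\Big(\frac{T}{p^\rho}\Big),\qquad R=\sum_p\Big\{\frac T{p^\rho}\Big\},\qquad S=\sum_p\Big\{\frac T{p^\rho}\Big\}\log p.
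\end{equation}
We prove (Theorem~\ref{explicit}) that
\begin{equation}\label{main1}
\mx(x)=\sqrt{\frac{\pi T}{8\cP(\rho)}}\;x^\rho\exp\left(-G+\frac{BR^2-2ARS}{2A^2T}\right)\big(1+O(T^{-1/20})\big).
\end{equation}
This is derived from a less explicit but more accurate formula. Put $w(s)=\cP(s)-\log(\zeta(s)/2)$ and
\begin{equation}\label{defM}
\cM(x)=\max_{t\ge1}\ \min_{3/2\le s\le2}\ \sqrt{\frac{\pi t}{8w(s)}}\;\frac{x^s}{2^t}\prod_p\prod_{j\ge1}\max\Big(1,\frac{1+t/j}{p^s}\Big).
\end{equation}
Then (Theorems~\ref{upbound} and \ref{lobound})
\begin{equation}\label{main2}
\mx(x)=\cM(x)\left(1+O\left(\frac{(\log\log x)^{38}}{\log x}\right)\right).
\end{equation}
Apart from the power of $\log\log x$, this error term is best possible: no continuous function in place of $\cM(x)$ gives the error $o(1/\log x)$ (Theorem~\ref{jumps}).

From (\ref{main1}) we obtain an expansion of $\log\mx(x)$ to any order (Corollary~\ref{expansion}). We also find that the Riemann Hypothesis holds if and only if
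$$
\log\mx(x)=\rho\log x-\int_2^\infty g\Big(\frac{T}{\xi^\rho}\Big)\frac{d\xi}{\log\xi}+O\big(T^{1/(2\rho)}\log T\big)
$$
(Corollary~\ref{RH}).

\medskip

Section 2 collects the auxiliary results. As in Evans \cite{evans} and in \cite{DHN}, we start by writing $m(n)$ as a weighted sum of the divisor functions $d_k(n)$. We then interchange the maxima over $n$ and over $k$. For fixed $k$ the problem is multiplicative, so that Ramanujan's superior highly composite numbers \cite{rama} and the ``benefit'' method of Erd\H os and Nicolas (see \cite{nico}) apply. This gives the upper bound in Section 3. In Section 4 we prove the lower bound by moving a superior number very close to $x$. The tool for this is Lemma~\ref{dense}, on approximation by rationals with few and small prime factors. In Section 5 we evaluate $\cM(x)$. Section 6 contains further comments on earlier work, results on the record holders of $m(n)$, and the proof that the error in (\ref{main2}) is nearly optimal.

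\section{Preliminaries and auxiliary results}

The letters $p,q$ stand for primes, $\nu_p(r)$ is the exponent of $p$ in a positive rational $r$, and $\Omega(n)=\sum_p\nu_p(n)$. We write $\log^+\xi=\max(0,\log\xi)$. The letters $c$ and $C$ denote positive constants, not always the same. Throughout, $x$ is large and
$$
L=\log x,\qquad T=L/A,\qquad y=T^{1/\rho},\qquad \eta=(\log L)^{38}/L.
$$
Note that $1/\rho=0.5784\dots$, so $y^2/T\to\infty$.

Let $I(n)$ be the set of the $\Omega(n)$ pairs $(p,j)$ with $1\le j\le\nu_p(n)$. For real $t\ge0$ we set
$$
D_t(n)=\prod_{(p,j)\in I(n)}\Big(1+\frac tj\Big),\qquad f_n(t)=\log D_t(n)-t\log2,
$$
$$
w_n(t)=\log2-\sum_{(p,j)\in I(n)}\frac{j}{(t+j)^2}.
$$
For an integer $k\ge0$, the number $D_k(n)=d_{k+1}(n)$ is the coefficient of $n^{-s}$ in $\zeta(s)^{k+1}$. For $n>1$, the coefficient of $n^{-s}$ in $1/(2-\zeta(s))=\sum_{k\ge0}\zeta(s)^k/2^{k+1}$ is $m(n)$. This gives the classical identity
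\begin{equation}\label{sumk}
m(n)=\frac14\sum_{k\ge0}e^{f_n(k)},
\end{equation}
which by our convention holds for $n=1$ too. The first lemma is a variant of the formula of Evans \cite{evans}, with a smaller error term.

\begin{lemma}\label{laplace}
Let $n>1$ and $\Omega=\Omega(n)$. The function $f_n$ has a unique maximum point $t_n$. We have $t_n\asymp\Omega$, $w_n(t_n)\asymp1$, and
$$
m(n)=\sqrt{\frac{\pi t_n}{8w_n(t_n)}}\;e^{f_n(t_n)}\big(1+O(1/\Omega)\big).
$$
\end{lemma}

\begin{proof}
The function $f=f_n$ is strictly concave and $f'(0)>0$, so $t_n$ is the positive root of $\sum_{I(n)}1/(t+j)=\log2$. Only finitely many functions $f$ occur for bounded $\Omega$, so we may take $\Omega$ large. From $1\le j\le\Omega$ we get $(1/\log2-1)\Omega\le t_n\le\Omega/\log2$. For $t\asymp\Omega$,
\begin{equation}\label{derivs}
-f''(t)\asymp\Omega^{-1},\qquad f'''(t)\ll\Omega^{-2},\qquad f^{(4)}(t)\ll\Omega^{-3}.
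\end{equation}
Put $V=-f''(t_n)=\sum_{I(n)}(t_n+j)^{-2}$. The equation for $t_n$ gives $w_n(t_n)=t_nV\asymp1$.

Write $h=k-t_n$. For $|h|\le\Omega^{3/5}$, Taylor's formula gives
$$
e^{f(k)-f(t_n)}=e^{-Vh^2/2}\Big(1+\frac{f'''(t_n)}6h^3+O\Big(\frac{h^4}{\Omega^3}+\frac{h^6}{\Omega^4}\Big)\Big).
$$
For $|h|>\Omega^{3/5}$, concavity gives $f(k)-f(t_n)\le-c\,\Omega^{-2/5}|h|$. These terms, like the corresponding Gaussian tails, contribute $O(\Omega^{-1})$ to $\sum_k e^{f(k)-f(t_n)}$. By Poisson summation, the sums of $e^{-Vh^2/2}$ and $h^3e^{-Vh^2/2}$ over $k\in\mathbb Z$ equal $\sqrt{2\pi/V}$ and $0$, up to $O(e^{-c\Omega})$. The $O$-term contributes $O(\Omega^{-1/2})$. Hence (\ref{sumk}) yields $m(n)=\frac14\sqrt{2\pi/V}\,e^{f(t_n)}(1+O(1/\Omega))$.
\end{proof}

From now on $t\ge1$ and $3/2\le s\le2$, except in Corollary~\ref{RH}. In this range $w$ is smooth and $w(s)\ge\log2-\cP(3)>0$. Also $w(\rho)=\cP(\rho)$. We put
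$$
\lambda_p=\frac t{p^s-1},\qquad \Phi(t,s)=\sum_p\sum_{j\ge1}\log^+\frac{1+t/j}{p^s}.
$$
Since $p^s=1+t/\lambda_p$, only the terms with $j<\lambda_p$ are nonzero. The {\em benefit} of $n$ with respect to $(t,s)$ is
$$
b(n)=\Phi(t,s)-\log\frac{D_t(n)}{n^s}=\sum_pb_p(n),\qquad
b_p(n)=\sum_j\left|\int_j^{\lambda_p}\frac{t\,d\xi}{\xi(t+\xi)}\right|,
$$
where $j$ runs through the integers with
\begin{equation}\label{between}
\lambda_p<j\le\nu_p(n)\qquad\mbox{or}\qquad\nu_p(n)<j\le\lambda_p.
\end{equation}
In particular $b(n)\ge0$. If $\Omega(n)\ll t$, then $j$ and $\lambda_p$ are $O(t)$, and so
\begin{equation}\label{bp}
b_p(n)\asymp\sum_j|\log(j/\lambda_p)|.
\end{equation}

\begin{lemma}\label{wlemma}
If $\Omega(n)\ll t$, then $w_n(t)=w(s)+O\big(1/t+\sqrt{b(n)/t}\,\big)$.
\end{lemma}

\begin{proof}
Let $a_p=\nu_p(n)$ and $\mu_p=\max(a_p,\lambda_p)$; then $\sum_p\mu_p\ll t$. Each term in (\ref{bp}) is at least $|j-\lambda_p|/\mu_p$. Summing over $j$, we find that
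$$
|a_p-\lambda_p|\le1+O\big(\sqrt{\mu_pb_p(n)}\big).
$$
Let $\kappa(z)=\int_0^z\xi(1+\xi)^{-2}d\xi=\log(1+z)-z/(1+z)$. The derivative of $\xi/(t+\xi)^2$ is at most $t^{-2}$ in absolute value, and $0\le\kappa'(z)\le z$. Hence
$$
\sum_{j\le a_p}\frac j{(t+j)^2}=\kappa\Big(\frac{a_p}t\Big)+O\Big(\frac{a_p}{t^2}\Big)
=\kappa\Big(\frac{\lambda_p}t\Big)+O\Big(\frac{\mu_p+\mu_p^{3/2}b(n)^{1/2}}{t^2}\Big).
$$
We sum over $p$. Since $\kappa(\lambda_p/t)=-\log(1-p^{-s})-p^{-s}$, the main terms add up to $\log2-w(s)$. The errors add up to the stated one.
\end{proof}

Let $G(t,s)=\sum_pg(t/p^s)$, so that $G=G(T,\rho)$. From Chebyshev's estimate and the inequality $g(\lambda)\le\min(\lambda,1+\log^+\lambda)$ we have
\begin{equation}\label{cheb}
\sum_p\{t/p^s\}\log p\le\sum_p\min(1,t/p^s)\log p\ll t^{1/s},\qquad G,\,R,\,S\ll y.
\end{equation}

\begin{lemma}\label{Phi}
We have $\Phi(t,s)\le t\log\zeta(s)$ and
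$$
\Phi(t,s)=t\log\zeta(s)-G(t,s)+O(t^{-1/6}).
$$
\end{lemma}

\begin{proof}
Write $z=p^{-s}$ and $\lambda=\lambda_p=tz/(1-z)$. The contribution of $p$ to $\Phi$ is
$$
\int_0^\lambda\frac{\lfloor\xi\rfloor\,t\,d\xi}{\xi(t+\xi)}=-t\log(1-z)-\int_0^\lambda\{\xi\}\Big(\frac1\xi-\frac1{t+\xi}\Big)d\xi.
$$
This proves the inequality. The right side equals $-t\log(1-z)-g(tz)+\delta_p$, where
$$
\delta_p=\int_0^\lambda\frac{\{\xi\}\,d\xi}{t+\xi}-\int_{tz}^\lambda\frac{\{\xi\}\,d\xi}{\xi}.
$$
If $\{\xi\}$ is replaced by $1$, both integrals become $-\log(1-z)$. Hence $\delta_p\ll z$. For the same reason we may replace $\{\xi\}$ by $\{\xi\}-1/2$ without changing $\delta_p$, and the second mean value theorem then gives $\delta_p\ll1/(tz)$. Using the first bound for $p^s>\sqrt t$ and the second otherwise, we get $\sum_p|\delta_p|\ll t^{(1/s-1)/2}\le t^{-1/6}$.
\end{proof}

We now define
$$
H(t,s)=sL-t\log2+\Phi(t,s),\qquad F(t,s)=H(t,s)+\frac12\log\frac{\pi t}{8w(s)}.
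$$
Then $\log\cM(x)=\max_t\min_sF(t,s)$, and for every $n$
\begin{equation}\label{fH}
f_n(t)=H(t,s)-s\log(x/n)-b(n).
\end{equation}
The next lemma locates the saddle point.

\begin{lemma}\label{locate}
{\rm(a)} If $t=T+O(y)$, then every minimum point of $H(t,\cdot)$ or of $F(t,\cdot)$ on $[3/2,2]$ satisfies $s=\rho+O(y/T)$.

{\rm(b)} The maximum in {\rm(\ref{defM})} is attained, and $\log\cM(x)\ge\rho L-O(y)$. Every $t$ with $\min_sF(t,s)\ge\log\cM(x)-1$ satisfies $t=T+O(y)$.
\end{lemma}

\begin{proof}
Write $t=T+v$ and $s=\rho+u$. Suppose first that $|v|\le T^{4/5}$ and $|u|\le T^{-1/5}$. Since $\log(\zeta(s)/2)=-Au+\frac12Bu^2+O(|u|^3)$, with $B>0$, we have
\begin{equation}\label{taylor}
sL+t\log(\zeta(s)/2)=\rho L-Auv+\tfrac12BTu^2+O(u^2|v|+T|u|^3).
\end{equation}
In this region $t^{1/s}\ll y$. As $g'(\lambda)=\{\lambda\}/\lambda$ almost everywhere, (\ref{cheb}) gives $G(t,s)=G+O(y|v|/T+y|u|)$. By Lemma~\ref{Phi}, both $F(t,s)$ and $H(t,s)+\frac12\log T$ are therefore of the form
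\begin{equation}\label{rough}
\Lambda-Auv+(\tfrac12B+o(1))Tu^2+O(1+y|v|/T+y|u|),
\end{equation}
where $\Lambda=\rho L-G+\frac12\log T$.

(a) Let $|v|\le Cy$. If $C'$ is large in terms of $C$, then (\ref{rough}) shows that $H(t,s)\ge H(t,\rho)+y^2/T$ for $|u|=C'y/T$. Since $H$ is convex in $s$, the same holds for all $|u|\ge C'y/T$. This proves (a) for $H$. It also proves it for $F$, because $F-H-\frac12\log t$ is bounded and $y^2/T\to\infty$.

(b) By (a) and (\ref{rough}),
\begin{equation}\label{atT}
\min_sF(T,s)\ge\Lambda-O(y^2/T)\ge\rho L-O(y).
\end{equation}
Let $\gamma=\min(1,A/B)$. If $|v|\le T^{4/5}$, the choice $u=\gamma v/T$ in (\ref{rough}) gives
$$
\min_sF(t,s)\le\Lambda-A\gamma v^2/(3T)+O(1+y|v|/T).
$$
This is less than $\min_sF(T,s)-1$ unless $v\ll y$. If $|v|>T^{4/5}$, we choose $u=\pm\gamma T^{-1/5}$ with the sign of $v$. Then $T|u|\le\gamma|v|$, and the inequality in Lemma~\ref{Phi} gives
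$$
F(t,s)\le\rho L+(\tfrac12B+o(1))Tu^2-(A+o(1))|uv|+O(\log t)\le\rho L-\tfrac14A|uv|.
$$
Here $|uv|\ge\gamma T^{3/5}$ and $3/5>1/\rho$, so comparison with (\ref{atT}) excludes these $t$ too. Finally, $\min_sF(t,s)$ is continuous in $t$, so the maximum is attained.
\end{proof}

For a positive rational $r$, let $\|r\|=\sum_p|\nu_p(r)|\,p$. Clearly $\|rr'\|\le\|r\|+\|r'\|$ and $\|1/r\|=\|r\|$, and $\|n\|\le n$ for every positive integer $n$. The next two lemmas show that the rationals with $\|r\|$ polynomial in $k$ are dense on the scale $2^{-k}$. The first begins with the classical box principle argument for the Prouhet--Tarry--Escott problem \cite[Chapter XXI]{HW}.

\begin{lemma}\label{near1}
For every integer $k\ge k_0$ there is a rational $r_k$ with
$$
k^{-3}2^{-k}\ll\log r_k\le2^{-k},\qquad\|r_k\|\le6k^{15}.
$$
\end{lemma}

\begin{proof}
Let $\ell=k^3$. To each subset of $\{0,\dots,\ell-1\}$ we attach its power sums of degrees $0,1,\dots,k$. For large $k$ there are at most $(\ell^{k+1}+1)^{k+1}<2^\ell$ possible values, so two different subsets have the same power sums. After removing their common elements and translating, we obtain disjoint sets $U,U'\subset\{0,\dots,\ell-1\}$ with $0\in U$ and with equal power sums of degrees $0,\dots,k$. Put
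$$
\alpha(z)=\prod_{i\in U}(z+i\ell^3),\qquad\beta(z)=\prod_{i\in U'}(z+i\ell^3),\qquad r(z)=\frac{\alpha(z)}{\beta(z)}.
$$
For $z\ge4\ell^4$ we expand each $\log(1+i\ell^3/z)$ in a power series. The terms of degree at most $k$ cancel, and so $|\log r(z)|\le\ell\,4^{-k-1}$. On the other hand, $r(0)=0$. Hence there is a largest integer $z_0\ge0$ with $|r(z_0)-1|>2^{-k-1}$, and $z_0<4\ell^4$.

The polynomial $\varphi=\alpha-\beta$ has degree less than $\ell$. Lagrange interpolation at the points $z_0+1^2,\dots,z_0+\ell^2$ gives $\varphi(z_0)=\sum_{j=1}^\ell c_j\varphi(z_0+j^2)$, where
$$
|c_j|=\prod_{\substack{1\le i\le\ell\\ i\ne j}}\frac{i^2}{|i^2-j^2|}=\frac{2\,\ell!^2}{(\ell-j)!\,(\ell+j)!}\le2.
$$
So $|\varphi(z)|\ge|\varphi(z_0)|/(2\ell)$ for some $z=z_0+j^2$. Since $0\notin U'$, we have $\beta(z)/\beta(z_0)\le(1+1/\ell)^\ell<e$. Together with the maximality of $z_0$, this gives
$$
\frac{2^{-k-1}}{2e\ell}\le|r(z)-1|\le2^{-k-1}.
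$$
The products $\alpha(z)$ and $\beta(z)$ have at most $\ell$ factors in total, each a positive integer not exceeding $6\ell^4$. We take for $r_k$ the larger of $r(z)$ and $1/r(z)$.
\end{proof}

\begin{lemma}\label{dense}
If $k\ge k_0$ and $0\le\xi\le k$, then there is a positive rational $r$ with $\xi-2^{-k}\le\log r\le\xi$ and $\|r\|\ll k^{19}$.
\end{lemma}

\begin{proof}
Starting from $\xi$, for $j=k_0,\dots,k$ in turn, we subtract the largest integer multiple of $\log r_j$ that leaves a nonnegative remainder. After step $j$ the remainder is less than $2^{-j}$. So $r_{k_0}$ is used $O(k)$ times and each later $r_j$ is used $O(j^3)$ times. The product $r$ of all the factors used has $\|r\|\ll k+\sum_{j\le k}j^{18}$.
\end{proof}

The last lemma is needed only in Section 6.

\begin{lemma}\label{super}
If $n\ge1$ and the integers $n_1,n_2>1$ are coprime, then
$$
\log\frac{m(n)\,m(nn_1n_2)}{m(nn_1)\,m(nn_2)}\gg\frac{\Omega(n_1)\Omega(n_2)}{\Omega(nn_1n_2)}.
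$$
\end{lemma}

\begin{proof}
Introducing the prime factors of $n_1$ and $n_2$ one at a time, we write the left side as a telescoping sum of $\Omega(n_1)\Omega(n_2)$ expressions of the same form. So it suffices to treat distinct primes $n_1=p$ and $n_2=q$.

By (\ref{sumk}), there is a random variable $X$ taking each integer value $k\ge0$ with probability $e^{f_n(k)}/(4m(n))$. Let $a=\nu_p(n)+1$ and $a'=\nu_q(n)+1$. Multiplying $n$ by $p$ or by $q$ multiplies $D_k(n)$ by $1+k/a$ or by $1+k/a'$. Hence
$$
\frac{m(n)\,m(npq)}{m(np)\,m(nq)}=1+\frac{\operatorname{Var}X}{(a+\mathbb EX)(a'+\mathbb EX)}.
$$
For a prime $p'\nmid n$ we have $1+\mathbb EX=m(np')/m(n)\le2\Omega(n)+2$. Indeed, $p'$ can be inserted in a factorization with $i$ factors in $2i+1$ ways, and for $n=1$ the ratio is $2$. By Lemma~\ref{laplace}, each value of $X$ has probability $O(\Omega(n)^{-1/2})$, so $\operatorname{Var}X\gg\Omega(n)$ when $\Omega(n)$ is large. For bounded $\Omega(n)$ there are only finitely many laws of $X$, all with positive variance. The claim follows.
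\end{proof}

\section{The upper bound}

We first show that $m(n)$ cannot be appreciably larger than $\cM(x)$.

\begin{theorem}\label{upbound}
Uniformly for $n\le x$ we have
$$
m(n)\le\cM(x)\big(1+O(1/\log x)\big).
$$
\end{theorem}

\begin{proof}
By Lemma~\ref{locate}(b), we may assume that $m(n)\ge x^{1.7}$. Let $t=t_n$. Lemmas~\ref{laplace} and \ref{Phi} and the inequality $b(n)\ge0$, used with $s=3/2$, give
$$
x^{1.7}\le m(n)\ll\sqrt t\,x^{3/2}\zeta(3/2)^t.
$$
Hence $t\gg L$, and so $t\asymp\Omega(n)\asymp L$.

Now let $s\in[3/2,2]$ be arbitrary, and let $b(n)$ be the benefit with respect to $(t,s)$. By Lemma~\ref{laplace} and (\ref{fH}),
$$
\log m(n)\le F(t,s)-b(n)+\frac12\log\frac{w(s)}{w_n(t)}+O(1/L).
$$
Both $w(s)$ and $w_n(t)$ are $\asymp1$. So by Lemma~\ref{wlemma} the third term on the right is $O(1/L+\sqrt{b(n)/L})$, which is at most $b(n)/2+O(1/L)$. Thus
\begin{equation}\label{upben}
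\log m(n)\le F(t_n,s)-b(n)/2+O(1/L).
\end{equation}
Choosing $s$ to minimize $F(t_n,s)$ completes the proof.
\end{proof}

\section{The lower bound}

The upper bound is nearly attained for every large $x$.

\begin{theorem}\label{lobound}
For every large $x$ there is an integer $n\le x$ with
$$
m(n)\ge\cM(x)\left(1-O\left(\frac{(\log\log x)^{38}}{\log x}\right)\right).
$$
\end{theorem}

\begin{proof}
Let $t$ attain the maximum in (\ref{defM}), and let $s$ minimize $H(t,\cdot)$. Then $\log\cM(x)\le F(t,s)$. By Lemma~\ref{locate}, $t\sim T$ and $3/2<s<2$. Benefits are taken with respect to $(t,s)$.

{\em A number of benefit zero.} Put
$$
N^-=\prod_p\prod_{1\le j<\lambda_p}p,\qquad N^+=\prod_p\prod_{1\le j\le\lambda_p}p.
$$
The right and left derivatives of $H(t,\cdot)$ at $s$ are $L-\log N^-$ and $L-\log N^+$. As $s$ is an interior minimum, $N^-\le x\le N^+$. The quotient $N^+/N^-$ is a product of primes not exceeding $t+1$. Multiplying $N^-$ by these primes one at a time, we find $N$ with
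$$
N^-\mid N,\qquad N\mid N^+,\qquad x/(t+1)\le N\le x.
$$
It satisfies $b_p(N)=0$ and $|\nu_p(N)-\lambda_p|\le1$ for all $p$, and $\Omega(N)\asymp t$.

{\em Moving close to $x$.} We apply Lemma~\ref{dense} with $k=\lceil\log(t+1)/\log2\rceil$ and $\xi=\log(x/N)$, and set $n=Nr$. Then $0\le\log(x/n)\le1/t$. Let $h_p=\nu_p(r)$. If $h_p\ne0$, then $|h_p|p\ll k^{19}$, so $\lambda_p\ge t/p^2\gg t/k^{38}$ is much larger than $|h_p|+1$. Hence $n$ is an integer and $\Omega(n)\asymp t$. For these $p$, the sum in (\ref{bp}) has at most $|h_p|+1$ terms, each $O(|h_p|/\lambda_p)$. For all other $p$ we have $b_p(n)=0$. Therefore
$$
b(n)\ll\frac1t\sum_ph_p^2p^2\le\frac{\|r\|^2}t\ll\eta.
$$
By Lemma~\ref{wlemma} and (\ref{fH}), we get $w_n(t)=w(s)+O(\eta)$ and
\begin{equation}\label{atT2}
f_n(t)+\frac12\log\frac{\pi t}{8w_n(t)}=F(t,s)+O(\eta).
\end{equation}

{\em Passing from $t$ to $t_n$.} We have $t_n\asymp t$ and $w_n(t_n)\asymp w_n(t)\asymp1$. Between $t$ and $t_n$ the derivative of $w_n$ is $O(1/t)$. So replacing $t$ by $t_n$ changes the second term in (\ref{atT2}) by $O(|t-t_n|/t)$. By (\ref{derivs}), it increases the first term by at least $c(t-t_n)^2/t$. The total change is thus at least $-O(1/t)$, and Lemma~\ref{laplace} gives
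$$
\log m(n)\ge F(t,s)-O(\eta)\ge\log\cM(x)-O(\eta).\qedhere
$$
\end{proof}

\section{The asymptotic formula}

We now evaluate $\cM(x)$.

\begin{theorem}\label{explicit}
With $T=(\log x)/A$ and $G,R,S$ as in {\rm(\ref{GRS})},
$$
\mx(x)=\sqrt{\frac{\pi T}{8\cP(\rho)}}\;x^\rho\exp\left(-G+\frac{BR^2-2ARS}{2A^2T}\right)\big(1+O(T^{-1/20})\big).
$$
\end{theorem}

\begin{proof}
By Theorems~\ref{upbound} and \ref{lobound}, it suffices to prove this for $\cM(x)$. Again write $t=T+v$ and $s=\rho+u$. By Lemma~\ref{locate}, we may restrict (\ref{defM}) to $|v|\le Cy$ and $|u|\le C'y/T$, where $C$ is any sufficiently large constant and $C'$ is sufficiently large in terms of $C$. We claim that in this region
\begin{equation}\label{linear}
G(t,s)=G+Rv/T-Su+O(T^{-1/20}).
\end{equation}

Let $\mu_p=T/p^\rho$ and $\theta_p=\log(t/T)-u\log p$. Then
$$
g(t/p^s)-g(\mu_p)=\{\mu_p\}\theta_p+e_p,\qquad e_p=\int_0^{\theta_p}\big(\{\mu_pe^\xi\}-\{\mu_p\}\big)\,d\xi.
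$$
The terms $\{\mu_p\}\theta_p$ add up to $R\log(t/T)-Su=Rv/T-Su+O(y^3/T^2)$, and $y^3/T^2\le T^{-1/4}$. It remains to bound the $e_p$.

{\em The range $p>T$.} Here $\mu_pe^\xi\le Tp^{-3/2}<1$ and $\theta_p\ll(y/T)\log p$. So $e_p\ll Tp^{-3/2}\theta_p^2$, and the total is $O(T^{-1/4})$.

{\em The range $p\le T$.} Here $|\theta_p|\le\theta$ for some $\theta\asymp(y/T)\log T$. Put $z=T^{1/(\rho+1)}$. Call $p$ exceptional if $p\le z$ or if $[\mu_pe^{-\theta},\mu_pe^\theta]$ contains an integer $j$. For an exceptional $p>z$ we have $1\le j\le2T/z^\rho=2z$, and $j$ confines $p$ to an interval of length $O(\theta(T/j)^{1/\rho})$. So the number of exceptional primes is
$$
\ll z+\theta T^{1/\rho}z^{1-1/\rho}=z+\theta z^2,
$$
and each has $|e_p|\le\theta$. The other primes have $e_p\ll\mu_p\theta^2$, and $\sum_{p>z}\mu_p\ll Tz^{1-\rho}=z^2$. The total is $O(\theta z+\theta^2z^2)$. Since
$$
\frac1\rho+\frac1{\rho+1}-1=-0.055\dots<-\frac1{20},
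$$
this proves (\ref{linear}).

Combining (\ref{linear}), (\ref{taylor}) and Lemma~\ref{Phi}, we obtain
$$
F(t,s)=\rho L+\frac12\log\frac{\pi T}{8\cP(\rho)}-G+Q(v,u)+O(T^{-1/20}),
$$
where
\begin{align*}
Q(v,u)&=\tfrac12BTu^2-Auv+Su-Rv/T\\
&=\frac{BT}2\Big(u-\frac{Av-S}{BT}\Big)^2-\frac{(Av-S+BR/A)^2}{2BT}+\frac{BR^2-2ARS}{2A^2T}.
\end{align*}
Recall that $R,S\ll y$. For large $C$, the second square vanishes at some $|v|\le Cy$. For large $C'$ and every $|v|\le Cy$, the first square vanishes at some $|u|\le C'y/T$. So $\max_v\min_uQ(v,u)$ equals the last term.
\end{proof}

We next replace the sum $G$ by a smooth function. Put
$$
G_0=\int_2^\infty g\Big(\frac T{\xi^\rho}\Big)\frac{d\xi}{\log\xi},\qquad\Delta(x)=\log\mx(x)-\rho\log x+G_0.
$$
Theorem~\ref{explicit}, (\ref{cheb}) and partial summation give
\begin{equation}\label{Delta}
\Delta(x)=G_0-G+O(y^{2-\rho}),\qquad
G-G_0=\rho\int_2^\infty\Big\{\frac T{\xi^\rho}\Big\}\big(\pi(\xi)-\operatorname{Li}(\xi)\big)\frac{d\xi}\xi,
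\end{equation}
where $\operatorname{Li}(\xi)=\int_2^\xi du/\log u$. Note that $2-\rho<1/3$. For $0<\operatorname{Re}z<1$, integration by parts and \cite[(2.1.5)]{titch} give
\begin{equation}\label{mellin}
Z(z):=\int_0^\infty g(\lambda)\lambda^{-z-1}d\lambda=\frac1z\int_0^\infty\{\lambda\}\lambda^{-z-1}d\lambda=-\frac{\zeta(z)}{z^2}.
\end{equation}

\begin{corollary}\label{expansion}
For every fixed $J\ge1$,
$$
\log\mx(x)=\rho\log x-T^{1/\rho}\left(\sum_{j=0}^{J-1}\frac{(-1)^jZ^{(j)}(1/\rho)}{(\log T)^{j+1}}+O\Big(\frac1{(\log T)^{J+1}}\Big)\right).
$$
\end{corollary}

\begin{proof}
The Prime Number Theorem in the form $\pi(\xi)-\operatorname{Li}(\xi)\ll\xi e^{-c\sqrt{\log\xi}}$, together with (\ref{Delta}), gives $\Delta(x)\ll ye^{-c\sqrt{\log y}}$. In $G_0$ we substitute $\xi=yu$. The ranges $u<y^{-1/2}$ and $u>y^{1/2}$ contribute $O(y^{2/3})$. In the remaining range we expand $1/(\log y+\log u)$ in powers of $\log u/\log y$, and then extend each integral to $(0,\infty)$. By (\ref{mellin}),
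$$
\int_0^\infty g(u^{-\rho})(\log u)^j\,du=\rho^{-j-1}Z^{(j)}(1/\rho),
$$
and $\rho\log y=\log T$.
\end{proof}

\begin{corollary}\label{RH}
Let $\Theta$ be the supremum of the real parts of the zeros of $\zeta(s)$. Then $\Delta(x)\ll T^{\Theta/\rho}\log T$, and $\Delta(x)\ll T^{\theta/\rho}$ is false for every $\theta<\Theta$. In particular, the Riemann Hypothesis is equivalent to
$$
\Delta(x)\ll(\log x)^{1/(2\rho)}\log\log x.
$$
\end{corollary}

\begin{proof}
The first claim follows from (\ref{Delta}) and the estimate $\pi(\xi)-\operatorname{Li}(\xi)\ll\xi^\Theta\log\xi$ (see \cite[Theorem 30]{ingh}).

Suppose that $\Delta(x)\ll T^{\theta/\rho}$ with $\theta<\Theta$. We may assume that $\theta>1/3$. As a function of $T>0$, the difference $G-G_0$ is then $O(\min(T,T^{\theta/\rho}))$. So
$$
\int_0^\infty(G-G_0)\,T^{-s/\rho-1}\,dT
$$
is holomorphic in the strip $\theta<\operatorname{Re}s<\rho$. For $1<\operatorname{Re}s<\rho$, it equals $Z(s/\rho)Y(s)$ by (\ref{mellin}), where
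$$
Y(s)=\cP(s)-\int_2^\infty\frac{d\xi}{\xi^s\log\xi}.
$$
Thus $Y$ extends to a meromorphic function in the whole strip, and all residues of $Y'$ there vanish. But $Y'(s)$ differs from
$$
\frac{\zeta'(s)}{\zeta(s)}-\frac{\zeta'(2s)}{\zeta(2s)}+\frac1{s-1}
$$
by a function holomorphic for $\operatorname{Re}s>1/3$. If $\theta<1/2$, there is a nonzero residue at $s=1/2$. If $\theta\ge1/2$, there is one at a zero of $\zeta$ with real part exceeding $\theta$. Both cases are contradictory.
\end{proof}

\noindent
The bound $\Theta\le7/8$, announced in the recent preprint \cite{quasi}, would give $\Delta(x)\ll T^{7/(8\rho)}\log T$. None of our results depends on it.

\section{Historical remarks and properties of champion numbers}

An integer $N$ is a {\em champion} if $m(n)<m(N)$ for all $n<N$. Canfield, Erd\H os and Pomerance \cite{CEP}, at the end of their paper on unordered factorizations, asked for the maximal order of $m(n)$ and for the shape of its champions. Erd\H os \cite{erdo} had earlier stated, without proof, that $\log(x^\rho/\mx(x))$ lies between two powers of $\log x$ with exponents in $(0,1)$. The inequality $m(n)<n^\rho$ is due to Chor, Lemke and Mador \cite{CLM}. A fuller survey is in \cite[Section 5]{KL}.

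Evans \cite{evans} estimated $m(n)$ from (\ref{sumk}) with relative error $O(\Omega(n)^{-1/2+\eps})$, and optimized over real exponents by Lagrange multipliers. This led to exponents proportional to $1/(p^s-1)$. The work \cite{DHN} builds on his formula and follows the study by Hernane and Nicolas \cite{HN} of ordered factorizations into primes. The numbers of benefit zero in Section 4 are the superior highly composite numbers for $d_{t+1}$; for integer $t$ they were studied by Duras, Nicolas and Robin \cite{DNR}. Rationals close to $1$ built from finite differences of the logarithm were used by Berend and Harmse \cite{BH} to bound gaps between divisors of factorials. Lemma~\ref{near1} is in the same spirit.

\medskip

Estimates for the exponents and for the number of prime factors of champions are given in \cite[Section 5]{DHN}. Our method describes all the exponents at once.

\begin{proposition}\label{shape}
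Let $N$ be a large champion and $T=(\log N)/A$. No prime $p>T$ divides $N$, and uniformly for $p\le T$,
$$
\nu_p(N)=\left\lfloor\frac T{p^\rho-1}\Big(1+O\big(T^{1/\rho-1}\log p\big)\Big)\right\rfloor.
$$
\end{proposition}

\begin{proof}
Take $x=N$ and $t=t_N$, and let $s$ minimize $F(t,\cdot)$. By Theorem~\ref{lobound}, $\log m(N)\ge\log\cM(x)-O(\eta)$. Comparing this with (\ref{upben}), we get $b(N)\ll\eta$ and $F(t,s)\ge\log\cM(x)-1$. So $t=T+O(y)$ and $s=\rho+O(y/T)$ by Lemma~\ref{locate}. By (\ref{bp}), every $j$ in the range (\ref{between}) satisfies $j=\lambda_p(1+O(\eta))$. Hence $\nu_p(N)=\lfloor\lambda_p(1+O(\eta))\rfloor$. For $p>T$ we have $\lambda_p=o(1)$. For $p\le T$ we have $\lambda_p=T(p^\rho-1)^{-1}(1+O((y/T)\log p))$.
\end{proof}

\begin{proposition}\label{gaps}
Consecutive champions $N'<N$ satisfy
$$
N/N'=1+O\big((\log\log N)^{38}/\log N\big).
$$
The number of champions up to $x$ is therefore $\gg(\log x)^2/(\log\log x)^{38}$.
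\end{proposition}

\begin{proof}
It is clear from (\ref{defM}) that $\cM(x')\ge(x'/x)^{3/2}\cM(x)$ for $x'\ge x$. By (\ref{main2}), we get $\mx(x(1+C\eta))>\mx(x)$ for a large constant $C$. So the interval $(x,x(1+C\eta)]$ contains a champion.
\end{proof}

Finally, we show that the jumps of $\mx(x)$ limit the accuracy of any formula such as (\ref{main2}).

\begin{theorem}\label{jumps}
There is a constant $c>0$ such that, for infinitely many $N$,
$$
m(N)\ge\Big(1+\frac c{\log N}\Big)\max_{n<N}m(n).
$$
Consequently, no continuous function $W$ satisfies $\mx(x)=W(x)(1+o(1/\log x))$.
\end{theorem}

\begin{proof}
For $0<\eps<1$, let
$$
\psi(\xi)=(\rho+\eps)\xi-\xi^{2/3},\qquad\chi(n)=\log m(n)-\psi(\log n).
$$
Since $m(n)\ll n^\rho$, the function $\chi$ attains its maximum at some $N$. As $1/\rho<2/3$, Corollary~\ref{expansion} shows that $\log m(n)-\rho\log n+(\log n)^{2/3}$ is unbounded above. Hence $N\to\infty$ as $\eps\to0$. For small $\eps$ we have $\psi(\log n)<\psi(\log N)$ for all $n<N$, so $N$ is a champion.

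Let $N'$ be the preceding champion and $L=\log N$. Write $N'=nn_1$ and $N=nn_2$ with $n=\gcd(N,N')$. By Proposition~\ref{gaps}, $N<2N'$, so $n_1,n_2>1$. By Proposition~\ref{shape}, we have $\log n\ge\nu_2(n)\log2\gg L$ and $\log n_i\ll\Omega(n_i)\log L$. Since $\psi''(\xi)=\frac29\xi^{-4/3}$, it follows that
$$
\psi(\log n)+\psi(\log(nn_1n_2))-\psi(\log N')-\psi(\log N)\ll\Omega(n_1)\Omega(n_2)\frac{(\log L)^2}{L^{4/3}}.
$$
By Lemma~\ref{super}, the corresponding combination of values of $\log m$ is $\gg\Omega(n_1)\Omega(n_2)/L$. Thus, for small $\eps$,
$$
\chi(n)+\chi(nn_1n_2)-\chi(N')-\chi(N)\ge c/L.
$$
Each of the first two terms is at most $\chi(N)$. Therefore
$$
\log m(N)-\log m(N')\ge\chi(N)-\chi(N')\ge c/L,
$$
which is the first claim. For the second, compare $\mx(x)/W(x)$ at $x=N$ with its limit as $x\to N$ from the left.
\end{proof}

\noindent
We have not tried to lower the exponent $38$ in (\ref{main2}), and we do not know the least admissible power of $\log\log x$.

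\end{document}
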